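\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{example}[theorem]{\indent\sc Example}
\newtheorem{question}[theorem]{\indent\sc Question}

\newcommand{\R}{\mathbb{R}}

\title{\uppercase{Primitive Polytopes and Their Vertices}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\renewcommand{\thefootnote}{}%
\footnotetext{2020 \textit{Mathematics Subject Classification}.
Primary 52B05; Secondary 52B11, 52B35.}%
\footnotetext{\textit{Key words and phrases}.
Primitive polytopes, positive bases, Upper Bound Theorem.}}

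\begin{abstract}
A convex polytope is primitive if deleting any one of its facet
inequalities makes it unbounded.  Ivanov conjectured that a primitive
$d$-polytope has at most $2^d$ vertices.  We show that this is true for
$d\le 11$ and false for every $d\ge 12$.  We also determine the correct
exponential growth rate: the maximum number of vertices lies between a
constant multiple of $c^d/\sqrt d$ and $c^d$, where $c=2.1605\ldots$ is
the largest real root of $c^5-2c^4-2c^3+4c^2-2$.  We close with a
question about the remaining polynomial factor.
\end{abstract}

\section*{Introduction}

Let $P\subset\R^d$ be a $d$-dimensional convex polytope, written as the
intersection of its facet half-spaces.  One calls $P$ \emph{primitive}
if every one of these half-spaces is needed to keep the intersection
bounded.  Simplices and parallelotopes are examples, and in the plane
there are no others.  The facet normals of a primitive polytope form a
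positive basis in the sense of Davis \cite{davis}, and Shephard
\cite{shephard} described positive bases by means of diagrams of Gale
type.

Ivanov \cite{ivanov} recently proved the Illumination Conjecture for
primitive polytopes.  In the same paper he conjectured that a primitive
$d$-polytope has at most $2^d$ vertices \cite[Conjecture 6]{ivanov}.
This would give the illumination bound $2^d$ directly, since one
direction per vertex suffices to illuminate a polytope.  He discusses
the cases $d=2$ and $d=3$, where primitive polytopes are classified,
and points out that McMullen's Upper Bound Theorem \cite{mcmullen} does
not give the conjecture in general.  Indeed, a primitive $d$-polytope
can have up to $2d$ facets, and the resulting bound has exponential
growth rate $3\sqrt3/2=2.598\ldots$.

We decide the conjecture in every dimension.  It holds exactly when
$d\le 11$, and there is a primitive $12$-polytope with $4352>2^{12}$
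vertices.  For large $d$ it fails by an exponential factor, and we show
that the true growth rate is the algebraic number $c=2.1605\ldots$.

\subsection*{Notation}
Our reference for polytopes is \cite{ziegler}.  We write $f_0(P)$ for
the number of vertices of $P$, and $[n]=\{1,\dots,n\}$.

For a real $r\times n$ matrix $A$ of rank $r$ and a vector $b\in\R^r$,
put
\[
Q(A,b)=\{u\in\R^n \mid u\ge 0,\ Au=b\}.
\]
For $u\in Q(A,b)$, let $Z(u)=\{i\in[n]\mid u_i=0\}$.  Recall that $u$
is a vertex if and only if the columns of $A$ indexed by
$[n]\setminus Z(u)$ are linearly independent.

We call $(A,b)$ \emph{nondegenerate} if $Q=Q(A,b)$ is nonempty and
bounded and each of its vertices has exactly $r$ nonzero coordinates.
Suppose this holds, and let $s=n-r$.  At a vertex $u$, the $s$
coordinates indexed by $Z(u)$ form an affine coordinate system on the
solution space of the equations, and in these coordinates $Q$ agrees
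near $u$ with the nonnegative orthant.  Hence $Q$ is a simple
$s$-polytope.  For $S\subset[n]$, the face
\[
Q_S=\{u\in Q\mid u_i=0 \text{ for all } i\in S\}
\]
is either empty or a simple polytope of dimension $s-|S|$ with at most
$n-|S|$ facets.  Sums over $u$ always run over the vertices of $Q$.

\subsection*{Outline of the paper}
Section 1 states the main theorem and reduces it to a weighted count of
the vertices of a smaller polytope.  Section 2 bounds this count from
above, first in all dimensions and then more precisely for $d\le 12$.
Section 3 constructs primitive polytopes with many vertices from
polygons and cyclic polytopes.  Section 4 asks for the exact order of
growth.

\section{Primitive Polytopes and the Main Theorem}

\subsection{Primitive Polytopes}
Let $P$ be a $d$-polytope with $m$ facets, where $d\ge1$, and write
\begin{equation}
\label{Pdef}
P=\{y\in\R^d\mid \langle v_i,y\rangle\le\beta_i \text{ for } i\in[m]\}.
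\end{equation}

\begin{definition}
The polytope $P$ is \emph{primitive} if deleting any one of the
inequalities in \eqref{Pdef} gives an unbounded set.  We let $V(d)$ be
the largest number of vertices of a primitive $d$-polytope.
\end{definition}

A nonempty polyhedron is bounded exactly when the normals of its
defining inequalities positively span $\R^d$.  Thus $P$ is primitive
if and only if $v_1,\dots,v_m$ positively span $\R^d$ and no proper
subset does.  We will use the standard fact that a finite set
positively spans $\R^d$ if and only if it spans $\R^d$ and satisfies a
linear relation in which every coefficient is positive.

The constant in our theorem comes from the equation
\begin{equation}
\label{xdef}
x^4=(1-x^2)^2(1-2x).
\end{equation}
On $[0,\frac12]$ the left side increases from $0$ and the right side
decreases to $0$, so there is exactly one solution in $(0,\frac12)$.
From now on $x$ denotes this solution, and
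\[
c=1/x=2.1605\ldots.
\]
Equivalently, $c$ is the unique root of $c^5-2c^4-2c^3+4c^2-2$ that
exceeds $2$.

\begin{theorem}[Main Theorem]
\label{main}
The numbers $V(d)$ have the following properties.
\begin{enumerate}
\item If $d\le 11$, then $V(d)=2^d$.  For $d\le 10$, the only primitive
$d$-polytopes with $2^d$ vertices are the parallelotopes.  For $d=11$
there are others.
\item If $d\ge 12$, then $V(d)\ge (d+5)2^{d-4}>2^d$.  Moreover,
$V(12)=4352$.
\item There is a constant $\kappa>0$ such that for all $d\ge1$,
\[
\kappa\,\frac{c^d}{\sqrt d}\ \le\ V(d)\ \le\ c^d.
\]
In particular, $\lim_{d\to\infty}V(d)^{1/d}=c$.
\end{enumerate}
\end{theorem}

The upper bounds are proved in Section 2 and the lower bounds in
Section 3.

\subsection{Doubling Columns}
Given an $r\times n$ matrix $A$ of rank $r$ and a subset $R\subset[n]$,
let $A^R$ be obtained from $A$ by adding a second copy of column $j$
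for each $j\in R$.  When the equation $u_j=0$ defines a facet, doubling
column $j$ is the wedge construction of Klee and Walkup
\cite{kleewalkup}.

\begin{lemma}
\label{doubling}
For every $b\in\R^r$ we have
\[
f_0\big(Q(A^R,b)\big)=\sum_u 2^{|R\setminus Z(u)|},
\]
where $u$ runs over the vertices of $Q(A,b)$.
\end{lemma}

\begin{proof}
A linearly independent set of columns of $A^R$ contains at most one
copy of each column of $A$.  So a vertex of $Q(A^R,b)$ amounts to a
vertex $u$ of $Q(A,b)$ together with a choice of one of the two copies
of column $j$ for each $j\in R$ with $u_j>0$.
\end{proof}

\subsection{The Structure of a Primitive Polytope}
Every primitive polytope arises by doubling many columns.  This is
essentially Shephard's description of positive bases \cite{shephard}.
We prove it in the form needed here.

\begin{proposition}
\label{structure}
Let $P$ be a primitive $d$-polytope with $d+r$ facets.  Then:
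\begin{enumerate}
\item $1\le r\le d$, and if $r=d$, then $P$ is a parallelotope.
\item There are a nondegenerate pair $(A,b)$, with $A$ of size
$r\times d$, and a set $R\subset[d]$ with $|R|=r$, such that
\[
f_0(P)\le\sum_u 2^{|R\setminus Z(u)|},
\]
where $u$ runs over the vertices of $Q(A,b)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $P$ as in \eqref{Pdef}, with $m=d+r$ and with the origin in its
interior.  The space of relations
\[
K=\Big\{\lambda\in\R^m\ \Big|\ \sum_i\lambda_iv_i=0\Big\}
\]
has dimension $r$ and contains a vector $\lambda^+$ all of whose
coordinates are positive.  Hence $r\ge1$, and
$\Lambda=K\cap\R^m_{\ge0}$ is a pointed polyhedral cone of dimension
$r$.  Such a cone has at least $r$ facets.

For a facet $\Phi$ of $\Lambda$, let $I_\Phi$ be the nonempty set of
indices $i$ for which the coordinate $\lambda_i$ vanishes on $\Phi$.
No coordinate vanishes identically on $K$, so for $i\in I_\Phi$ the
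kernel of $\lambda_i$ on $K$ is the span of $\Phi$.  It follows that
the sets $I_\Phi$ are pairwise disjoint, and that the coordinates
indexed by one set $I_\Phi$ are positive multiples of each other on
$K$.

We claim that $|I_\Phi|\ge2$.  Suppose that $I_\Phi=\{i\}$.  A point in
the relative interior of $\Phi$ is then a relation among the $v_j$,
$j\ne i$, with all coefficients positive.  These vectors span $\R^d$,
because $\lambda^+$ expresses $v_i$ in terms of them.  So they
positively span $\R^d$, which contradicts primitivity.

Choose $r$ facets of $\Lambda$ and a pair of indices in $I_\Phi$ for
each of them.  The pairs are disjoint, so $2r\le m$, that is, $r\le d$.
After multiplying the inequalities in \eqref{Pdef} by suitable positive
numbers, we may assume that the two coordinates in each pair agree on
$K$.  An $r\times m$ matrix whose rows form a basis of $K$ then has the
form $A^R$, up to the order of its columns, where $A$ has $m-r=d$
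columns and $|R|=r$.  The map
\[
y\longmapsto\big(\beta_i-\langle v_i,y\rangle\big)_{i\in[m]}
\]
is an affine isomorphism from $\R^d$ onto
$\{z\in\R^m\mid A^Rz=A^R\beta\}$, and it carries $P$ onto
$Q(A^R,A^R\beta)$.  If $r=d$, then $A$ is invertible, and the equations
just prescribe the sum of the two coordinates in each pair.  Thus $P$
is affinely isomorphic to a product of segments.  This proves (1).

Since $A^R$ has rank $r$, we can choose $\beta'$ arbitrarily close to
$\beta$ so that $b=A^R\beta'$ is not in the span of fewer than $r$
columns of $A$.  Let $P'$ be defined by \eqref{Pdef} with $\beta'$ in
place of $\beta$.  Then $(1-\varepsilon)P\subset P'\subset
(1+\varepsilon)P$, where $\varepsilon\to0$ as $\beta'\to\beta$.  Each
vertex of $P$ is the unique maximizer on $P$ of some linear function,
and a vertex of $P'$ maximizing that function tends to it as
$\beta'\to\beta$.  Hence $f_0(P)\le f_0(P')$ when $\beta'$ is close
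enough to $\beta$.

As before, $P'$ is affinely isomorphic to $Q(A^R,b)$.  Adding the two
coordinates in each pair maps $Q(A^R,b)$ onto $Q(A,b)$, so the latter
is nonempty and bounded.  By the choice of $b$, the pair $(A,b)$ is
nondegenerate.  Now (2) follows from Lemma~\ref{doubling}.
\end{proof}

\section{The Upper Bounds}

\subsection{A Weighted Inequality}
The following lemma is a weighted form of the asymptotic Upper Bound
Theorem.  Its proof combines two known ideas.  The first is to order
the vertices by a linear function and then by its negative, as in
McMullen \cite{mcmullen} and Seidel \cite{seidel}.  The second is the
random-subset bound for systems of set pairs, as in Tuza \cite{tuza}.
Set pairs were applied to the Upper Bound Theorem by Alon and Kalai
\cite{alonkalai}.

\begin{lemma}
\label{weighted}
Let $(A,b)$ be nondegenerate, where $A$ has $n$ columns, and let
$t_1,\dots,t_n\in[0,1]$.  Then the vertices of $Q=Q(A,b)$ satisfy
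\begin{equation}
\label{weightedineq}
\sum_u\ \prod_{i\in Z(u)}\sqrt{t_i}\ \prod_{i\notin Z(u)}(1-t_i)\ \le\ 1.
\end{equation}
\end{lemma}

\begin{proof}
Fix a linear function $\phi$ that takes distinct values at the vertices
of $Q$.  For a vertex $u$ and an index $i\in Z(u)$, there is exactly
one edge at $u$ along which coordinate $i$ increases and the other
coordinates in $Z(u)$ stay zero.  Let $D(u)\subset Z(u)$ be the set of
those $i$ for which $\phi$ decreases along this edge.

Suppose that $D(u)\subset S\subset Z(u)$.  Then $u\in Q_S$, and the
edges of $Q_S$ at $u$ are those indexed by $Z(u)\setminus S$.  Since
$\phi$ increases along all of them, $u$ is the unique minimizer of
$\phi$ on $Q_S$.  So each $S\subset[n]$ satisfies
$D(u)\subset S\subset Z(u)$ for at most one vertex $u$.

Now choose $S$ at random, including each $i$ independently with
probability $t_i$.  The event $D(u)\subset S\subset Z(u)$ has
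probability
\[
p(u)=\prod_{i\in D(u)}t_i\ \prod_{i\notin Z(u)}(1-t_i).
\]
These events are disjoint, so $\sum_up(u)\le1$.  Replacing $\phi$ by
$-\phi$ replaces $D(u)$ by $Z(u)\setminus D(u)$.  Hence the numbers
\[
p'(u)=\prod_{i\in Z(u)\setminus D(u)}t_i\ \prod_{i\notin Z(u)}(1-t_i)
\]
also have sum at most $1$.  The term of \eqref{weightedineq} indexed by
$u$ is $\sqrt{p(u)p'(u)}$, which is at most $\frac12(p(u)+p'(u))$.  The
lemma follows.
\end{proof}

\subsection{The General Bound}
For the rest of this section, $P$ is a primitive $d$-polytope with
$d+r$ facets, and $Q=Q(A,b)$ and $R$ are as in
Proposition~\ref{structure}.  Put
\[
s=d-r,\qquad U=[d]\setminus R.
\]
For every vertex $u$ of $Q$, the sets $Z(u)$ and $U$ both have $s$
elements.  We can therefore define
\[
e(u)=|Z(u)\cap R|=|U\setminus Z(u)|,
\]
and Proposition~\ref{structure} becomes
\begin{equation}
\label{basic}
f_0(P)\le\sum_u2^{\,r-e(u)}.
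\end{equation}

\begin{theorem}
\label{upper}
A primitive $d$-polytope has at most $c^d$ vertices.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{weighted} with $t_i=x^2$ for $i\in U$ and $t_i=1-2x$
for $i\in R$.  By \eqref{xdef} we have $(1-x^2)\sqrt{1-2x}=x^2$.  So a
vertex with $e(u)=e$ contributes
\[
x^{s-e}(1-x^2)^e(1-2x)^{e/2}(2x)^{r-e}
=x^{s-e}x^{2e}(2x)^{r-e}=x^d\,2^{r-e}
\]
to the sum in \eqref{weightedineq}.  Together with \eqref{basic}, this
gives $x^df_0(P)\le1$.
\end{proof}

Another choice of weights shows that a counterexample to Ivanov's
conjecture must have many facets.

\begin{proposition}
A primitive $d$-polytope with at most $3d/2$ facets has at most $2^d$
vertices.
\end{proposition}

\begin{proof}
Take $t_i=\frac49$ for $i\in U$ and $t_i=\frac14$ for $i\in R$.  A
vertex with $e(u)=e$ now contributes
\[
\big(\tfrac23\big)^{s-e}\big(\tfrac59\big)^e\big(\tfrac12\big)^e
\big(\tfrac34\big)^{r-e}
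=\big(\tfrac23\big)^s\big(\tfrac34\big)^r\big(\tfrac59\big)^e
\ge\big(\tfrac23\big)^s\big(\tfrac38\big)^r\,2^{r-e}.
\]
Hence $f_0(P)\le(\frac32)^s(\frac83)^r=2^d(\frac43)^{r-s}$.  The
hypothesis says that $r\le s$.
\end{proof}

\subsection{Dimensions at Most Twelve}
In small dimensions we use the exact Upper Bound Theorem
\cite{mcmullen}.  It says that for $k\ge1$, a $k$-polytope with at most
$r+k$ facets has at most
\[
\mu(r,k)=\binom{r+\lfloor k/2\rfloor}{r}
+\binom{r+\lfloor (k-1)/2\rfloor}{r}
\]
vertices.  We also set $\mu(r,0)=1$.

\begin{theorem}
\label{small}
Let $P$ be a primitive $d$-polytope that is not a parallelotope.
\begin{enumerate}
\item If $d\le10$, then $f_0(P)<2^d$.
\item If $d=11$ or $d=12$, then $f_0(P)\le(d+5)2^{d-4}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{structure} we have $s\ge1$.  Put
$W=\sum_u2^{|Z(u)\cap U|}$.  Since $|Z(u)\cap U|=s-e(u)$, inequality
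\eqref{basic} reads
\begin{equation}
\label{Wbound}
f_0(P)\le2^{r-s}W=2^d\,\frac{W}{4^s}.
\end{equation}
The number $W$ counts the pairs $(u,T)$ with $T\subset Z(u)\cap U$.  If
$|T|=s-k$, then $Q_T$ is empty or is a $k$-polytope with at most $r+k$
facets.  Therefore
\begin{equation}
\label{Wsum}
W=\sum_{T\subset U}f_0(Q_T)\le\sum_{k=0}^s\binom sk\mu(r,k).
\end{equation}

First suppose that $r\le7$.  Since $\binom{r+j}{r}\le(r+1)^j\le8^j$, we
have
\begin{align*}
\mu(r,2j)&\le 8^j+8^{j-1}\le3^{2j} &&(j\ge1),\\
\mu(r,2j+1)&\le2\cdot8^j<3^{2j+1} &&(j\ge0).
\end{align*}
As $s\ge1$, \eqref{Wsum} gives $W<\sum_k\binom sk3^k=4^s$, and so
$f_0(P)<2^d$.

Now suppose that $r\ge8$.  Since $r+s\le12$, we have $s\le4$, and
\eqref{Wsum} gives the following bounds:
\[
\begin{array}{lll}
s=1: & & W\le1+2=3<4,\\[2pt]
s=2: & r=d-2, & W\le1+2\cdot2+(r+2)=d+5,\\[2pt]
s=3: & r\le9, & W\le1+3\cdot2+3\cdot11+20=60<4^3,\\[2pt]
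s=4: & r=8, & W\le1+4\cdot2+6\cdot10+4\cdot18+54=195<4^4.
\end{array}
\]
By \eqref{Wbound}, in every case either $f_0(P)<2^d$ or
$f_0(P)\le(d+5)2^{d-4}$.  The number $(d+5)2^{d-4}$ is less than $2^d$
for $d\le10$ and at least $2^d$ for $d\ge11$, so both assertions follow.
\end{proof}

\section{The Lower Bounds}

\subsection{A Construction}
We now reverse the reduction of Proposition~\ref{structure}.  If $u$ is
a vertex of a simple polytope, we write $Z(u)$ for the set of facets
containing $u$.  This agrees with our earlier notation when the
polytope is described by the slacks of its facet inequalities.

\begin{proposition}
\label{construction}
Let $Q$ be a simple $s$-polytope with $d$ facets, where $s\ge1$.  Fix a
vertex $u_0$ of $Q$, and let $R$ be the set of the $d-s$ facets that do
not contain $u_0$.  Then there is a primitive $d$-polytope $P$ with
$2d-s$ facets and
\[
f_0(P)=\sum_u2^{|R\setminus Z(u)|}.
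\]
\end{proposition}

\begin{proof}
Choose affine coordinates in which $u_0=0$ and
\[
Q=\{y\in\R^s\mid y\ge0,\ \langle b_j,y\rangle\le1\text{ for }j\in R\}.
\]
We first arrange that all entries of the $b_j$ are positive.  Let
$\mathbf 1=(1,\dots,1)$ and $\tau>0$.  The projective map
$y\mapsto y/(1+\tau\langle\mathbf 1,y\rangle)$ has positive denominator
on $Q$, so it preserves the combinatorial type of $Q$.  The image of
$Q$ is defined by
\[
y\ge0,\qquad
\langle b_j,y\rangle\le1-\tau\langle\mathbf 1,y\rangle\quad(j\in R),
\qquad 1-\tau\langle\mathbf 1,y\rangle>0.
\]
The last condition follows from the others.  Indeed, a point satisfying
the others but not the last would be a nonzero $y\ge0$ with
$\langle b_j,y\rangle\le0$ for all $j$, contrary to the boundedness of
$Q$.  So we may replace each $b_j$ by $b_j+\tau\mathbf 1$, and these
vectors have positive entries when $\tau$ is large.

Now define
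\[
P=\{(y,w)\in\R^s\times\R^R\mid y\ge0,\ w\ge0,\
w_j+\langle b_j,y\rangle\le1\text{ for }j\in R\}.
\]
This set is bounded and has dimension $d$.  If we delete the inequality
$y_i\ge0$, then the resulting set contains the negative $y_i$-axis.  If
we delete $w_j\ge0$, it contains the negative $w_j$-axis, and if we
delete $w_j+\langle b_j,y\rangle\le1$, it contains the positive
$w_j$-axis.  Hence all $2d-s$ inequalities define facets, and $P$ is
primitive.

Finally, let $B$ be the matrix with rows $b_j$, and put $A=(B\mid I)$.
Introducing slack variables identifies $Q$ with $Q(A,\mathbf 1)$ and
$P$ with $Q(A^R,\mathbf 1)$.  The formula for $f_0(P)$ is then
Lemma~\ref{doubling}.
\end{proof}

Polygons already give counterexamples.

\begin{example}
\label{polygon}
Let $Q$ be a polygon with $d\ge3$ edges, so that $|R|=d-2$.  The vertex
$u_0$ lies on no edge in $R$, its two neighbors lie on one each, and
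the other $d-3$ vertices lie on two each.  We obtain a primitive
$d$-polytope with $2d-2$ facets and
\[
2^{d-2}+2\cdot2^{d-3}+(d-3)2^{d-4}=(d+5)2^{d-4}
\]
vertices.

For $d=12$, an explicit instance is
\[
P=\{(y_1,y_2,w_1,\dots,w_{10})\in\R^{12}_{\ge0}\mid
w_j+y_1+jy_2\le100+j^2\text{ for }j\in[10]\}.
\]
Here $Q$ is the $12$-gon with vertices $(0,0)$, $(101,0)$, $(0,20)$ and
$(100-j-j^2,\,2j+1)$ for $j=1,\dots,9$.  The polytope $P$ has $22$
facets and $1024+2\cdot512+9\cdot256=4352$ vertices.\hfill\qed
\end{example}

\subsection{Cyclic Polytopes}
To reach the growth rate $c$, we let the dimension of $Q$ grow with
$d$.  For integers $d,k\ge0$, define
\[
N(d,k)=\sum\binom{p+2q}{p}\binom{\ell+q}{q}2^\ell,
\]
where the sum is over all integers $p,q,\ell\ge0$ with $p+q=k$ and
$2p+4q+\ell=d$.

\begin{lemma}
\label{cyclic}
We have $V(d)\ge N(d,k)$ for all $d\ge1$ and $k\ge0$.
\end{lemma}

\begin{proof}
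The number $N(d,0)=2^d$ is attained by the cube, and $N(d,k)\le1$ when
$2k\ge d$.  So assume that $0<2k<d$.  Let $Q$ be dual to the cyclic
$2k$-polytope with $d$ vertices, and label its facets $1,\dots,d$ in
the order given by the moment curve.  Then $Q$ is simple.  By Gale's
evenness condition \cite[Thm.\ 0.7]{ziegler}, every union of $k$
disjoint pairs $\{i,i+1\}\subset[d]$ equals $Z(u)$ for a vertex $u$ of
$Q$.  In particular, there is a vertex $u_0$ with $Z(u_0)=[2k]$.  We
apply Proposition~\ref{construction} to $u_0$, so that
$R=\{2k+1,\dots,d\}$.

An interval of $n$ integers has exactly $\binom{n-p}{p}$ subsets that
are unions of $p$ disjoint pairs of consecutive integers, provided
$2p\le n$.  Fix $p,q,\ell$ as in the definition of $N(d,k)$.  Then
$[2k]$ has $2p+2q$ elements and $R$ has $2q+\ell$ elements.  Choosing
$p$ pairs in $[2k]$ and $q$ pairs in $R$ gives
$\binom{p+2q}{p}\binom{\ell+q}{q}$ vertices $u$, each with
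$|R\setminus Z(u)|=\ell$.  Different triples $(p,q,\ell)$ give
different vertices, and the lemma follows.
\end{proof}

It remains to estimate the largest of the numbers $N(d,k)$.  We use the
standard moment computation for supercritical sequences; see
\cite[Section V.2]{flajolet}.

\begin{theorem}
\label{lower}
There is a constant $\kappa>0$ such that $V(d)\ge\kappa\,c^d/\sqrt d$
for all $d\ge1$.
\end{theorem}

\begin{proof}
Summing first over $p$ and $\ell$, we find that
\[
F(z,w):=\sum_{d,k}N(d,k)z^dw^k
=\sum_{q\ge0}\frac{(wz^4)^q}{(1-wz^2)^{2q+1}(1-2z)^{q+1}}
=\frac{h(z,w)}{1-g(z,w)},
\]
where
\[
g(z,w)=\frac{wz^4}{(1-wz^2)^2(1-2z)},\qquad
h(z,w)=\frac1{(1-wz^2)(1-2z)}.
\]
By \eqref{xdef}, $g(x,1)=1$.  The power series $g(z,1)$ converges for
$|z|<\frac12$.  Its coefficients are nonnegative, and those of $z^4$
and $z^5$ are positive.  If $g(z,1)=1$ with $|z|\le x$, the triangle
inequality therefore forces $z^4=x^4$ and $z^5=x^5$, so that $z=x$.
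Put
\[
\alpha=x\,\frac{\partial g}{\partial z}(x,1),\qquad
\gamma=\frac{\partial g}{\partial w}(x,1),\qquad
\eta=h(x,1).
\]
These numbers are positive, and near $z=x$ we have
\[
1-g(z,1)=\alpha(1-z/x)+O\big((1-z/x)^2\big).
\]

For $j=0,1,2$, apply $(w\,\partial/\partial w)^j$ to $F$ and set $w=1$.
The result is a rational function of $z$ whose only pole in the disk
$|z|\le x$ is $z=x$.  This pole has order $j+1$ and leading term
\[
\frac{j!\,\eta\,\gamma^j}{\alpha^{j+1}(1-z/x)^{j+1}}.
\]
The coefficient of $z^d$ in $(1-z/x)^{-j-1}$ is $\binom{d+j}{j}c^d$.
With $\nu=\gamma/\alpha$, partial fractions now give
\begin{equation}
\label{moments}
\sum_kk^jN(d,k)=\frac\eta\alpha\,c^d\big((\nu d)^j+O(d^{\,j-1})\big),
\qquad j=0,1,2.
\end{equation}
Expanding the square and using \eqref{moments}, we obtain
\[
\sum_k(k-\nu d)^2N(d,k)=O(d\,c^d).
\]
By Chebyshev's inequality, there is a constant $C$ such that for large
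$d$, at least half of the sum $\sum_kN(d,k)\sim(\eta/\alpha)c^d$ comes
from the terms with $|k-\nu d|\le C\sqrt d$.  There are at most
$2C\sqrt d+1$ such terms, so one of them is at least a positive
constant times $c^d/\sqrt d$.  By Lemma~\ref{cyclic}, this proves the
theorem for large $d$.  Decreasing $\kappa$ takes care of the finitely
many remaining dimensions.
\end{proof}

\subsection{The Main Theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Parallelotopes are primitive and have $2^d$ vertices.  Since
$(d+5)2^{d-4}=2^d$ for $d=11$, Theorem~\ref{small} shows that
$V(d)=2^d$ for $d\le11$, and that for $d\le10$ only parallelotopes
attain this value.  For $d=11$, the polytope of Example~\ref{polygon}
has $2^{11}$ vertices and only $20$ facets, so it is not a
parallelotope.  This proves (1).  The inequality in (2) is
Example~\ref{polygon}, and Theorem~\ref{small} shows that it is an
equality for $d=12$.  Part (3) combines Theorems~\ref{upper} and
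\ref{lower}.
\end{proof}

\section{Is the Factor $\sqrt d$ Necessary?}

Theorem~\ref{main} determines $V(d)$ exactly for $d\le12$, but in
general only up to a factor of order $\sqrt d$.  We have not been able
to close this gap.

\begin{question}
Is $V(d)=O(c^d/\sqrt d)$?
\end{question}

One possible source of loss is the inequality
$\sqrt{p(u)p'(u)}\le\frac12(p(u)+p'(u))$ in the proof of
Lemma~\ref{weighted}.  It is sharp up to a constant only at vertices
where $p(u)$ and $p'(u)$ are comparable.  A positive answer would
follow if, for the weights used in Theorem~\ref{upper} and a suitable
function $\phi$, the vertices with $\log(p(u)/p'(u))$ in any given
interval of length one always had total weight
$\sum(p(u)+p'(u))=O(1/\sqrt d)$.  We do not know whether this holds.

\end{document}
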